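\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ns}{\text{ns}}

\allowdisplaybreaks

\begin{document}

\title{Surface Gravity of Corotating Black Holes at Sixth Post-Newtonian Order \\ and at Second Order in the Mass Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The horizon surface gravities of two corotating black holes were computed by Le Tiec and Grandcl\'ement at fourth post-Newtonian (4PN) order and at first order in the mass ratio. We extend both results by deriving them from a free energy that is stationary with respect to the spins. For any mass ratio, we obtain in closed form all contributions of corotation at 5PN and 6PN orders, and show that there are none at 5.5PN and 6.5PN orders. Added to the recently completed redshifts of nonspinning binaries, they give both surface gravities through 6.5PN order. Without any weak-field expansion, we also express the surface gravity of the larger black hole at second order in the mass ratio in terms of first-order self-force data. The two calculations agree wherever they overlap. Finally, we show that the usual identification of surface gravity with renormalized proper-time redshift fails at 5PN order, and we compute the correction.
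\end{abstract}

\maketitle

\section{Introduction and summary}

Two black holes on a circular orbit can be in equilibrium only if each of them rotates in step with the orbit. Their horizons are then Killing horizons of a helical Killing field. Each has a constant surface gravity $\kappa_a$ ($a=1,2$), which is conjugate to its area in a first law of mechanics \cite{FUS}. As functions of the orbital frequency $\Omega$ and of the irreducible masses $\mu_a$, the surface gravities are coordinate-independent quantities on which different approaches to the two-body problem can be compared.

Such a comparison was made by Le Tiec and Grandcl\'ement \cite{LG}. Building on Refs.~\cite{LBW,BBL}, they identified the normalized surface gravity $4\mu_a\kappa_a$ with the renormalized redshift $c_az_a$ of a spinning particle, and computed the latter at fourth post-Newtonian (4PN) order. Building on Ref.~\cite{GL}, they also obtained both surface gravities at first order in the mass ratio. These predictions agreed well with their conformally flat initial data. To our knowledge they are still the most accurate analytical results for corotating binaries. Related numerical studies \cite{ZLP,NZGS} deal with nonspinning black holes, whose horizons are only approximately Killing horizons.

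The two-body dynamics itself is now known to much higher order. The spin-orbit interaction has been derived at third subleading order \cite{Ant,KLY,MMPS}. The nonspinning dynamics has been completed at 5PN order \cite{BDG20,PR} and very recently at 6PN order \cite{Bru,AF,LMWZ}, and the 6.5PN tail-of-tail term is known \cite{BDG25}. However, these results cannot simply be inserted into the calculation of Ref.~\cite{LG}, whose spin couplings are linear. Corotating holes have dimensionless spins of 1.5PN order, so that spin-spin couplings and spin-induced quadrupoles contribute from 5PN order onwards.

In this paper we use a method that applies at any order in the spins. We write $\mu=\mu_1+\mu_2$, $X_a=\mu_a/\mu$, $\eta=X_1X_2$, $q=\mu_1/\mu_2\leqslant1$ and $y=(\mu\Omega)^{2/3}$, and we denote by $b$ the companion of body $a$. Our results are the following.
\begin{itemize}
\item For any mass ratio, Eq.~\eqref{main} gives the difference between $4\mu_a\kappa_a$ and the redshift of a nonspinning binary through 6.5PN order. The 5PN and 6PN coefficients are new. The energy and angular momentum follow to the same order, and the proper rotation frequencies of the holes to 4PN order.
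\item Equation~\eqref{kappa2} gives the surface gravity of the larger hole through $\calO(q^2)$ in the strong field. It leads to a completion \eqref{rescaled} of the mass-ratio rescaling of Ref.~\cite{LG} that satisfies the first law exactly.
\item Surface gravity and renormalized redshift differ at 5PN order: their difference is $4\mu_a\kappa_a-c_az_a=8X_a^4X_b\,y^6+\calO(y^7)$.
\end{itemize}

These results have three limitations. They rest on the first law and on the effective point-particle description of black holes, as stated in Sec.~\ref{sec:laws}. The nonspinning redshift is taken from the literature, and from 5PN order on it depends on how the conservative dynamics is separated from dissipation; the terms computed here do not. Finally, we present no new numerical data.

Section~\ref{sec:laws} introduces the free energy and relates surface gravity to redshift. The post-Newtonian (PN) calculation is given in Sec.~\ref{sec:PN} and the perturbative one in Sec.~\ref{sec:BHPT}. They are checked against each other in Sec.~\ref{sec:compare}. We set $G=c=1$. A term of order $y^{n+1}$ in $4\mu_a\kappa_a$ is called $n$PN, and the symbol $\calO(y^n)$ allows for powers of $\ln y$.

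\section{Mechanics of corotating binaries}
\label{sec:laws}

We first recall the first law for black holes (Sec.~\ref{subsec:2BH}) and for point particles (Sec.~\ref{subsec:2PP}). We then formulate corotation as a variational problem (Sec.~\ref{subsec:cor}) and compare surface gravity with redshift (Sec.~\ref{subsec:z}).

\subsection{Two corotating black holes}
\label{subsec:2BH}

For two corotating holes of areas $16\pi\mu_a^2$, the first law of Friedman, Ury\=u and Shibata \cite{FUS} is
\beq\label{law}
\delta M=\Omega\,\delta J+\sum_a4\mu_a\kappa_a\,\delta\mu_a\,.
\eeq
An exactly helical spacetime is not asymptotically flat. As in Refs.~\cite{LBW,BBL,LG}, we therefore apply Eq.~\eqref{law} to the conservative dynamics, whose time coordinate normalizes the Killing field. The total mass $M$ and angular momentum $J$ are the conserved quantities of that dynamics.\footnote{From 4PN order on, these differ from the quantities that enter the flux-balance laws \cite{TNP,TS}.}

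In terms of the free energy $F(\Omega,\mu_a)\equiv M-\Omega J$, the first law becomes
\beq\label{dF}
J=-\frac{\partial F}{\partial\Omega}\,,\qquad4\mu_a\kappa_a=\frac{\partial F}{\partial\mu_a}\,.
\eeq
Dimensional analysis and exchange symmetry give $F=\mu\hat F(y,\eta)$. Since $\mu\,\partial\eta/\partial\mu_a=X_b-2\eta$, we have \cite{LBW,LG}
\beq\label{master}
4\mu_a\kappa_a=(1+D)\hat F+(X_b-2\eta)\,\frac{\partial\hat F}{\partial\eta}\,,\qquad D\equiv\Omega\frac{\partial}{\partial\Omega}=\frac{2y}{3}\frac{\partial}{\partial y}\,.
\eeq

\subsection{Two spinning point particles}
\label{subsec:2PP}

Consider two particles with masses $m_a$, aligned spins $S_a$ and the spin-induced multipole moments of Kerr black holes. A circular orbit of frequency $\Omega$ is a stationary point of $H-\Omega J$ with respect to the orbital variables, where $H$ is the Hamiltonian and $J=L+S_1+S_2$. We write the stationary value as
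\beq\label{calF}
\calF(\Omega,m_a,S_a)=\sum_a(m_a-\Omega S_a)+W(\Omega,m_a,S_a)\,.
\eeq
By stationarity, only the explicit dependence on the parameters contributes to its variation:
\beq\label{dcalF}
\delta\calF=-J\,\delta\Omega+\sum_a\bigl[Z_a\,\delta m_a+(\Omega_a-\Omega)\,\delta S_a\bigr]\,,\qquad Z_a\equiv\frac{\partial H}{\partial m_a}\,,\quad\Omega_a\equiv\frac{\partial H}{\partial S_a}\,.
\eeq
This is the first law of Ref.~\cite{BBL}. As long as $Z_a$ is not identified with the redshift, it holds at any order in the spins. It also holds in the presence of conservative tails \cite{BL}.

To describe a black hole we impose Christodoulou's formula $m_a^2=\mu_a^2+S_a^2/(4\mu_a^2)$ \cite{Chr}. Then $\delta m_a=c_a\,\delta\mu_a+\omega_a\,\delta S_a$, where $\omega_a$ is the proper rotation frequency, and
\beq\label{Kerr}
m_a=\frac{\mu_a}{\sqrt{1-4\mu_a^2\omega_a^2}}\,,\qquad\ell_a\equiv\frac{S_a}{m_a}=4\mu_a^2\omega_a\,,\qquad c_a=\frac{1-8\mu_a^2\omega_a^2}{\sqrt{1-4\mu_a^2\omega_a^2}}\,.
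\eeq
The horizon area is an adiabatic invariant, so $\mu_a$ keeps its meaning at finite separation.

This model omits tidally induced multipole moments. For a generic body they would enter at 5PN order, but the static Love numbers of a nonrotating black hole vanish \cite{DN,BP,KS}. The remaining conservative tidal couplings carry two more powers of $\mu_a\Omega$ or $\mu_a\omega_a$ \cite{SZI}, or are equally suppressed by extra gradients or powers of the curvature. They contribute to $F$ at $\calO(y^9)$, which is 8PN order and beyond our accuracy.

\subsection{Two corotating point particles}
\label{subsec:cor}

The rotation phase of body $a$ is conjugate to $S_a$. It advances at the rate $\partial H/\partial S_a$ taken at fixed $\mu_a$, which is $Z_a\omega_a+\Omega_a$. Corotation therefore means
\beq\label{cond}
Z_a\,\omega_a=\Omega-\Omega_a\,.
\eeq
By Eq.~\eqref{dcalF}, this is the condition that $\calF$ be stationary with respect to $S_a$ at fixed $\Omega$ and $\mu_a$. Hence
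\beq\label{stat}
F(\Omega,\mu_a)=\underset{S_1,S_2}{\text{stat}}\;\calF\bigl(\Omega,m_a(\mu_a,S_a),S_a\bigr)\,,
\eeq
and Eq.~\eqref{dF} gives
\beq\label{cZ}
4\mu_a\kappa_a=c_aZ_a\,.
\eeq
The condition \eqref{cond} goes back to Refs.~\cite{DGG,BBL}, and its variational form is familiar from Newtonian tidal theory \cite{Hut}. The advantage of Eq.~\eqref{stat} is that an error in the spins affects $F$ only quadratically.

\subsection{Surface gravity and redshift}
\label{subsec:z}

At linear order in the spins, $Z_a$ equals the redshift $z_a=\ud\tau_a/\ud t$ \cite{BBL}. It is known that this identification needs care at quadratic order; see Sec.~V\,A of Ref.~\cite{TS}. Here we work out the consequence for the surface gravity.

Dropping the body label, the action of a particle with the Kerr quadrupole is \cite{VKSH}
\beq
I=\int\ud t\left[p_\alpha\dot x^\alpha+\frac12S_{\alpha\beta}\Omega^{\alpha\beta}-\frac\lambda2\left(p^2+\calM^2\right)\right],\qquad\calM^2=m^2-\calE_{\alpha\beta}S^\alpha S^\beta+\calO(S^3)\,.
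\eeq
Here $\lambda$ is a Lagrange multiplier, $\Omega^{\alpha\beta}$ is the angular velocity of the body frame, and $\calE_{\alpha\beta}$ is the electric tidal field in the rest frame of $p^\alpha$. The worldline is fixed by $S^{\alpha\beta}p_\beta=0$.

The mass appears explicitly only in $\calM^2$, and the total action is stationary in all dynamical variables, including the metric. Therefore $Z=\lambda m$. To find $\lambda$, we vary $I$ under a rescaling of $p_\alpha$, which changes neither $\calM$ nor the spin condition. This gives $p_\alpha\dot x^\alpha=\lambda p^2=-\lambda\calM^2$. The relative velocity between $p^\alpha$ and the worldline is $\calO(S^2)$, so we also have $p_\alpha\dot x^\alpha=-\calM z+\calO(S^4)$. Thus $\lambda=z/\calM$ at this order, and
\beq
Z_a=z_a\left[1+\frac12\,\ell_a^2\,\calE_a+\calO(S_a^3)\right],
\eeq
where $\calE_a$ is the component of the tidal field along the spin.

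At leading order $\calE_a=m_b/r^3=X_b\Omega^2$ and $\ell_a=4\mu_a^2\Omega$. Equation~\eqref{cZ} then yields
\beq\label{defect}
4\mu_a\kappa_a-c_az_a=8X_a^4X_b\,y^6+\calO(y^7)\,.
\eeq
The identification used in Ref.~\cite{LG} is thus valid through 4PN order and fails at 5PN order.

\section{Post-Newtonian theory}
\label{sec:PN}

We now evaluate Eq.~\eqref{stat} for arbitrary mass ratios. The published input is collected in Secs.~\ref{subsec:ns} and \ref{subsec:spin}. The spins are eliminated in Sec.~\ref{subsec:F}, and the surface gravities and rotation frequencies are obtained in Secs.~\ref{subsec:kappa} and \ref{subsec:omega}.

\subsection{Free energy for nonspinning binaries}
\label{subsec:ns}

Let $m=m_1+m_2$, $\nu=m_1m_2/m^2$ and $x=(m\Omega)^{2/3}$, and split $W=W^\ns+W^\text{so}+W^\text{ss}+\calO(S^3)$. The literature usually gives the binding energy at fixed masses and spins, which equals $(1-D)W$. A term $(e+e'\ln x)\,x^p$ in that energy corresponds to a term $(w+w'\ln x)\,x^p$ in $W$, with
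\beq\label{rule}
w'=\frac{3e'}{3-2p}\,,\qquad w=\frac{3e+2w'}{3-2p}\,.
\eeq
There is no term with $p=3/2$, because the PN expansion of $L=-\partial W/\partial\Omega$ has no constant term. The 3PN binding energy, quoted in Eq.~(A1) of Ref.~\cite{LG}, gives
\begin{align}\label{Wns}
\frac{W^\ns}{m\nu}={}&-\frac32x-\left(\frac98+\frac\nu8\right)x^2-\left(\frac{27}{16}-\frac{19}{16}\nu+\frac{\nu^2}{48}\right)x^3\nonumber\\
&-\left(\frac{405}{128}-K\nu+\frac{31}{64}\nu^2+\frac{7}{3456}\nu^3\right)x^4+\calO(x^5)\,,\qquad K\equiv\frac{6889}{384}-\frac{41}{64}\pi^2\,.
\end{align}
We denote by $z_a^\ns(y)$ the redshift $1+\partial W^\ns/\partial m_a$ of a nonspinning binary with masses $m_a=\mu_a$. It is given by the right-hand side of Eq.~\eqref{master} with $\hat F=1+W^\ns/\mu$.

The higher-order terms of $W^\ns$ will enter our result only through $z_a^\ns$, so we do not reproduce them. The 4PN redshift is Eq.~(4.2) of Ref.~\cite{LG}. The 5PN energy is given in Eq.~(8.33) of Ref.~\cite{BDG20}, with the constants fixed in Ref.~\cite{PR}. The 5.5PN term of $W^\ns$ is $\frac{6848}{525}\pi m\nu^2x^{13/2}$ \cite{BFLS}. The 6PN energy and redshifts are given in Eq.~(17) and App.~B of Ref.~\cite{AF}, and the 6.5PN dynamics in Ref.~\cite{BDG25}. One conservative prescription must be used throughout. In that of Ref.~\cite{AF}, the 5PN energy just cited is shifted by $-\frac{38258}{525}m\nu^3x^6$; see Eq.~(18) there.

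\subsection{Spin-orbit and spin-spin contributions}
\label{subsec:spin}

The spin-orbit binding energy is known through third subleading order \cite{Ant,KLY,MMPS}. Applying Eq.~\eqref{rule} to it gives
\beq\label{Wso}
W^\text{so}=\Omega\sum_a\psi_aS_a\,,\qquad\psi_a=\sum_{n=1}^4\left(\nu\,\alpha_n+\frac{m_b^2}{m^2}\,\beta_n\right)x^n+\calO(x^5)\,,
\eeq
with
\begin{subequations}
\begin{align}
\alpha_1&=2\,,\qquad\alpha_2=3-\frac{31}{24}\nu\,,\qquad\alpha_3=\frac{27}{4}-\frac{211}{16}\nu+\frac{7}{24}\nu^2\,,\\
\beta_1&=\frac32\,,\qquad\beta_2=\frac98-\frac54\nu\,,\qquad\beta_3=\frac{27}{16}-\frac{39}{4}\nu+\frac{5}{16}\nu^2\,,\\
\alpha_4&=\frac{135}{8}-\left(\frac{19679}{384}+\frac{29}{64}\pi^2\right)\nu+\frac{1979}{96}\nu^2+\frac{265}{10368}\nu^3\,,\\
\beta_4&=\frac{405}{128}-\frac{1695}{64}\nu+\frac{1109}{64}\nu^2+\frac{25}{864}\nu^3\,.
\end{align}
\end{subequations}
Tails first affect $\psi_a$ at $\calO(x^5)$ \cite{Kha}. In the same way, the next-to-leading spin-spin energy of two black holes \cite{LS,BFMP} gives
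\beq\label{Wss}
W^\text{ss}=-\frac\nu m\biggl\{\frac{x^3}{2}(\ell_1+\ell_2)^2+x^4\biggl[\sum_a\ell_a^2\left(-\frac34+\frac{5m_a}{4m}+\frac{7m_a^2}{12m^2}\right)+\ell_1\ell_2\left(\frac12+\frac\nu6\right)\biggr]+\calO(x^5)\biggr\}\,.
\eeq
For corotating holes $\ell_a/\mu=\calO(y^{3/2})$. The remainders in Eqs.~\eqref{Wso} and \eqref{Wss} are then $\calO(y^8)$. Couplings cubic in the spins scale as $\ell^3x^{9/2}$ and are $\calO(y^9)$.

\subsection{Free energy for corotating binaries}
\label{subsec:F}

We set $\mu=1$ and use $\sigma_a\equiv\omega_a/\Omega$ in place of $S_a$. Equations~\eqref{Kerr} give
\begin{subequations}
\begin{align}
m_a&=X_a+2X_a^3\sigma_a^2\,y^3+6X_a^5\sigma_a^4\,y^6+\calO(y^9)\,,\\
\Omega S_a&=4X_a^3\sigma_a\,y^3+8X_a^5\sigma_a^3\,y^6+\calO(y^9)\,.
\end{align}
\end{subequations}
Expanding Eq.~\eqref{calF} about $m_a=X_a$, we obtain $\calF=1+W^\ns+\calF_1+\calF_2+\calO(y^9)$, where
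\begin{subequations}
\begin{align}
\calF_1={}&y^3\sum_aX_a^3\left[2z_a^\ns\sigma_a^2-4(1-\psi_a)\sigma_a\right],\\
\calF_2={}&y^6\sum_aX_a^5\left[6z_a^\ns\sigma_a^4-8(1-\psi_a)\sigma_a^3\right]+\frac12\sum_{a,c}\Delta m_a\Delta m_c\,\frac{\partial^2W^\ns}{\partial m_a\partial m_c}\nonumber\\
&+4y^3\sum_{a,c}X_a^3\sigma_a\,\Delta m_c\,\frac{\partial\psi_a}{\partial m_c}+W^\text{ss}\,.\label{F2}
\end{align}
\end{subequations}
Here $\Delta m_a\equiv2X_a^3\sigma_a^2y^3$, and all coefficients are evaluated at $m_a=X_a$.

The function $\calF_1$ is quadratic in $\sigma_a$. Its stationary point and stationary value are
\beq\label{sigmabar}
\bar\sigma_a=\frac{1-\psi_a}{z_a^\ns}\,,\qquad\calF_1(\bar\sigma)=-2y^3\sum_aX_a^3h_a\,,\qquad h_a\equiv\frac{(1-\psi_a)^2}{z_a^\ns}\,.
\eeq
The Hessian of $\calF_1$ is nondegenerate and of order $y^3$, whereas $\calF_2=\calO(y^6)$. Including $\calF_2$ therefore moves the stationary point by $\calO(y^3)$, and this displacement changes the stationary value by $\calO(y^9)$. Hence
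\beq\label{Fred}
\hat F=1+W^\ns+\calF_1(\bar\sigma)+\calF_2(\bar\sigma)+\calO(y^9)\,.
\eeq
The back-reaction of the spins on the corotation condition is not needed at this accuracy.

The expansions of $\bar\sigma_a$ and $h_a$ through $y^4$ are worked out in App.~\ref{app:coeffs}. To sum over the bodies we use the power sums $P_n\equiv X_1^n+X_2^n$, namely
\begin{gather}
P_2=1-2\eta\,,\qquad P_3=1-3\eta\,,\qquad P_4=1-4\eta+2\eta^2\,,\nonumber\\
P_5=1-5\eta+5\eta^2\,,\qquad P_6=1-6\eta+9\eta^2-2\eta^3\,,
\end{gather}
together with $\sum_aX_a^nX_b=\eta P_{n-1}$. Equations~\eqref{h} then give
\begin{align}\label{F1val}
\calF_1(\bar\sigma)={}&(-2+6\eta)\,y^3+\eta\,(6-15\eta)\,y^4+\eta\left(9-32\eta+\frac{65}{4}\eta^2\right)y^5\nonumber\\
&+\eta\left(\frac{81}{4}-\frac{455}{4}\eta+\frac{1115}{8}\eta^2-\frac{75}{8}\eta^3\right)y^6\nonumber\\
&+\eta\,\biggl(\frac{405}{8}-\left[\frac{22229}{72}+\frac{379}{96}\pi^2\right]\eta+\left[\frac{37389}{64}+\frac{297}{32}\pi^2\right]\eta^2\nonumber\\
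&\qquad\quad-\frac{508291}{1728}\eta^3+\frac{4675}{1728}\eta^4\biggr)\,y^7+\calO(y^8)\,.
\end{align}

In $\calF_2$ it suffices to use $\bar\sigma_a=1-\eta y+\calO(y^2)$ and the leading-order expressions
\beq\label{LO}
W^\ns\simeq-\frac32\,\Omega^{2/3}\,\frac{m_1m_2}{m^{1/3}}\,,\qquad\psi_a\simeq\frac{\Omega^{2/3}}{m^{4/3}}\left(2m_1m_2+\frac32m_b^2\right).
\eeq
The first term of Eq.~\eqref{F2} reduces to $-2y^6\sum_aX_a^5z_a^\ns\bar\sigma_a^4$. Up to $\calO(y^8)$, the four terms are, in order,
\begin{subequations}\label{T}
\begin{align}
T_1&=-2P_5\,y^6+\eta\,(3P_4+7P_5)\,y^7=-2P_5\,y^6+\eta\left(10-47\eta+41\eta^2\right)y^7\,,\\
T_2&=-6\eta\left(\eta^2-\frac13P_2P_3+\frac29P_3^2\right)y^7=\eta\left(\frac23-2\eta-6\eta^2\right)y^7\,,\\
T_3&=8\eta\left(2P_2P_3+3\eta^2-\frac83P_3^2-2\eta P_3\right)y^7=\eta\left(-\frac{16}{3}+32\eta-24\eta^2\right)y^7\,,\\
T_4&=-8\eta P_2^2\,(1-2\eta y)\,y^6-16\eta\left(-\frac34P_4+\frac54P_5+\frac{7}{12}P_6+\frac{\eta^2}{2}+\frac{\eta^3}{6}\right)y^7\nonumber\\
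&=-8\eta P_2^2\,y^6+\eta\left(-\frac{52}{3}+124\eta-232\eta^2+80\eta^3\right)y^7\,.
\end{align}
\end{subequations}
Adding Eqs.~\eqref{F1val} and \eqref{T} and restoring $\mu$, we arrive at
\beq\label{Ffinal}
F=\mu+W^\ns(\Omega,\mu_a)+\mu\sum_{n=3}^7\phi_n(\eta)\,y^n+\calO(y^8)\,,
\eeq
with
\begin{subequations}\label{phi}
\begin{align}
\phi_3&=-2+6\eta\,,\qquad\phi_4=6\eta-15\eta^2\,,\qquad\phi_5=9\eta-32\eta^2+\frac{65}{4}\eta^3\,,\\
\phi_6&=-2+\frac{89}{4}\eta-\frac{367}{4}\eta^2+\frac{859}{8}\eta^3-\frac{75}{8}\eta^4\,,\\
\phi_7&=\frac{309}{8}\eta-\left(\frac{14525}{72}+\frac{379}{96}\pi^2\right)\eta^2+\left(\frac{23245}{64}+\frac{297}{32}\pi^2\right)\eta^3\nonumber\\
&\quad-\frac{370051}{1728}\eta^4+\frac{4675}{1728}\eta^5\,.
\end{align}
\end{subequations}

\subsection{Surface gravities for corotating binaries}
\label{subsec:kappa}

By Eq.~\eqref{master}, a term $\eta^jy^n$ in $\hat F$ contributes $[jX_b\eta^{j-1}+(1+\frac{2n}{3}-2j)\eta^j]\,y^n$ to $4\mu_a\kappa_a$. Applied to Eq.~\eqref{Ffinal}, this gives our main PN result:
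\begin{align}\label{main}
4\mu_a\kappa_a={}&z_a^\ns(y)-6X_a^2\,y^3+\Bigl\{(6-30\eta)X_b+10\eta+5\eta^2\Bigr\}\,y^4\nonumber\\
&+\biggl\{\left(9-64\eta+\frac{195}{4}\eta^2\right)X_b+21\eta-\frac{32}{3}\eta^2-\frac{325}{12}\eta^3\biggr\}\,y^5\nonumber\\
&+\biggl\{\left(\frac{89}{4}-\frac{367}{2}\eta+\frac{2577}{8}\eta^2-\frac{75}{2}\eta^3\right)X_b\nonumber\\
&\qquad-10+\frac{267}{4}\eta-\frac{367}{4}\eta^2-\frac{859}{8}\eta^3+\frac{225}{8}\eta^4\biggr\}\,y^6\nonumber\\
&+\biggl\{\biggl(\frac{309}{8}-\left[\frac{14525}{36}+\frac{379}{48}\pi^2\right]\eta+\left[\frac{69735}{64}+\frac{891}{32}\pi^2\right]\eta^2\nonumber\\
&\qquad\quad-\frac{370051}{432}\eta^3+\frac{23375}{1728}\eta^4\biggr)X_b+\frac{1133}{8}\eta-\left[\frac{72625}{216}+\frac{1895}{288}\pi^2\right]\eta^2\nonumber\\
&\qquad-\left[\frac{23245}{192}+\frac{99}{32}\pi^2\right]\eta^3+\frac{2590357}{5184}\eta^4-\frac{60775}{5184}\eta^5\biggr\}\,y^7+\calO(y^8)\,.
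\end{align}
With $X_b=\frac12(1+\sqrt{1-4\eta})$ for the smaller body, the terms through $y^5$ reproduce Eq.~(4.10) of Ref.~\cite{LG}. The terms in $y^6$ and $y^7$ are the new 5PN and 6PN contributions.

The explicit coefficients in Eq.~\eqref{main} involve only the terms displayed in Eqs.~\eqref{Wns}--\eqref{Wss}, to which neither tails nor radiation reaction contribute. They are therefore independent of the conservative prescription. Moreover, the remainder is $\calO(y^8)$, so corotation adds nothing at orders $y^{13/2}$ and $y^{15/2}$. With the nonspinning redshift of Sec.~\ref{subsec:ns}, Eq.~\eqref{main} is complete through 6.5PN order.

\subsection{Proper rotation frequencies}
\label{subsec:omega}

The displacement of the stationary point drops out of $F$, but it does affect the rotation frequencies. Write $Z_a=z_a^\ns+\Delta Z_a$ and $\Omega_a/\Omega=\psi_a+\Delta\psi_a$. The condition \eqref{cond} gives
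\beq
\sigma_a=\bar\sigma_a-\frac{\Delta\psi_a+\bar\sigma_a\Delta Z_a}{z_a^\ns}+\calO(y^5)\,.
\eeq
Differentiating Eqs.~\eqref{Wss} and \eqref{LO}, we find, up to $\calO(y^5)$,
\begin{subequations}
\begin{align}
\Delta Z_a={}&\left[-2X_b+\frac83\eta+2\eta^2\right]y^4+\left[(8-12\eta)X_b-\frac{32}{3}\eta+12\eta^2\right]y^4\,,\\
\Delta\psi_a={}&\left[2X_b-\frac{10}{3}\eta+2\eta^2\right]y^4-4X_bP_2\,(1-\eta y)\,y^3\nonumber\\
&-\left[(2-10\eta+4\eta^2)X_b+\frac{20}{3}\eta-20\eta^2\right]y^4\,.
\end{align}
\end{subequations}
In each expression the first bracket comes from the mass shifts $\Delta m_c$. The other terms come from $W^\text{so}$ and $W^\text{ss}$, respectively. Using Eqs.~\eqref{s}, we obtain
\begin{align}\label{omega}
\frac{\omega_a}{\Omega}={}&1-\eta\,y-\left(\frac32\eta-\frac{\eta^2}{3}\right)y^2+\left(4(1-\eta)X_b-\frac{27}{8}\eta+5\eta^2\right)y^3\nonumber\\
&+\biggl(\left[-\frac{167}{6}+\frac{41}{32}\pi^2+8\eta\right]\eta X_b+\frac{57}{16}\eta+\left[\frac{13}{72}+\frac{23}{96}\pi^2\right]\eta^2-\frac{23}{3}\eta^3-\frac{\eta^4}{81}\biggr)\,y^4+\calO(y^5)\,.
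\end{align}
Equation~(4.6) of Ref.~\cite{LG} stops at $y^3$ and leaves out spin-spin effects. These add $4X_b(1-2\eta)\,y^3$, which changes the equal-mass coefficient of $y^3$ from $-1/32$ to $31/32$.

\section{Black hole perturbation theory}
\label{sec:BHPT}

We next expand in $q$ at fixed $u\equiv(\mu_2\Omega)^{2/3}$, without assuming that $u$ is small. We take $0<u<1/2$; at the upper end the background hole becomes extremal. We compute the free energy in Sec.~\ref{subsec:moon} and the surface gravity in Sec.~\ref{subsec:second}, and restore the exchange symmetry in Sec.~\ref{subsec:sym}.

\subsection{Free energy of a black hole with a corotating moon}
\label{subsec:moon}

By Eqs.~\eqref{Kerr}, both $m_1-\mu_1$ and $\Omega S_1$ are $\calO(q^3\mu_2)$. The smaller body can thus be treated as nonspinning, with $m_1=\mu_1$, and then $Z_1=z_1$. At fixed $\Omega$, $m_2$ and $S_2$, its redshift is
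\beq
z_1=z_{(0)}+\frac{m_1}{m_2}\,z_{(1)}+\calO(q^2)\,,\qquad z_{(0)}^2=1-(\ell_2\Omega)^2-3(m_2\Omega)^{2/3}(1-\ell_2\Omega)^{4/3}\,.
\eeq
Here $z_{(0)}$ refers to a circular equatorial Kerr geodesic. The function $z_{(1)}$ is the usual first-order self-force correction \cite{KOW16}, for a perturbation that leaves the area and spin of the large hole unchanged \cite{GL}. Integrating $\partial\calF/\partial m_1=z_1$ from $m_1=0$ gives
\beq
\calF=m_2-\Omega S_2+m_1z_{(0)}+\frac{m_1^2}{2m_2}\,z_{(1)}+\calO(q^3)\,.
\eeq
In terms of $\sigma=\omega_2/\Omega$ this reads $\calF/\mu_2=g_0+qg_1+q^2g_2+\calO(q^3)$, with
\beq
g_0=\frac{1-4u^3\sigma}{\sqrt{1-4u^3\sigma^2}}\,,\quad g_1^2=1-16u^6\sigma^2-\frac{3u\,(1-4u^3\sigma)^{4/3}}{(1-4u^3\sigma^2)^{1/3}}\,,\quad g_2=\frac{z_{(1)}}{2}\sqrt{1-4u^3\sigma^2}\,.
\eeq

Let $N\equiv\sqrt{1-4u^3}$. At $\sigma=1$ we have $g_1^2=(1-2u)^2(1+u)N^2$ and $\partial_\sigma(g_1^2)=8u^4(1-4u^2)$, and
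\beq
\partial_\sigma g_0=0\,,\qquad\partial_\sigma^2g_0=\frac{4u^3}{N^3}\,,\qquad\partial_\sigma g_1=\frac{4u^4(1+2u)}{N\sqrt{1+u}}\,.
\eeq
The stationary point is therefore
\beq\label{sigma2}
\frac{\omega_2}{\Omega}=1-q\,\frac{\partial_\sigma g_1}{\partial_\sigma^2g_0}+\calO(q^2)=1-q\,\frac{u\,(1+2u)(1-4u^3)}{\sqrt{1+u}}+\calO(q^2)\,,
\eeq
and its displacement adds $-q^2(\partial_\sigma g_1)^2/(2\partial_\sigma^2g_0)$ to the stationary value. We obtain
\beq\label{Fq}
\frac{F}{\mu_2}=f_0+qf_1+q^2f_2+\calO(q^3)\,,\qquad f_0=N\,,\quad f_1=(1-2u)N\sqrt{1+u}\,,\quad f_2=\frac{N\zeta}{2}\,,
\eeq
where
\beq\label{zeta}
\zeta(u)\equiv z_{(1)}(u)-\frac{4u^5(1+2u)^2}{1+u}\,.
\eeq
From now on $z_{(1)}(u)$ is evaluated along the corotating sequence, $m_2\Omega=u^{3/2}/N$ and $S_2/m_2^2=4u^{3/2}N$. This is the function that appears in Ref.~\cite{LG}.

\subsection{Surface gravity at second order}
\label{subsec:second}

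Differentiating Eq.~\eqref{Fq} with respect to $\mu_1$ gives $4\mu_1\kappa_1=f_1+qN\zeta+\calO(q^2)$, which is Eq.~(5.7) of Ref.~\cite{LG}. Differentiating with respect to $\mu_2$ does not lower the order in $q$, and gives
\beq
4\mu_2\kappa_2=(1+D)f_0+q\,Df_1+q^2(D-1)f_2+\calO(q^3)\,.
\eeq
With $D=\frac23u\,\ud/\ud u$ and $DN=-4u^3/N$, this becomes our main perturbative result:
\begin{align}\label{kappa2}
4\mu_2\kappa_2={}&\frac{1-8u^3}{\sqrt{1-4u^3}}-q\,\frac{u\,(1+2u+4u^2-8u^3-16u^4)}{\sqrt{(1+u)(1-4u^3)}}\nonumber\\
&+q^2\left[\frac u3\sqrt{1-4u^3}\;\frac{\ud\zeta}{\ud u}-\frac{\zeta}{2\sqrt{1-4u^3}}\right]+\calO(q^3)\,.
\end{align}
The first line is the surface gravity of the linearly perturbed Killing horizon \cite{GL,LG}. The second line is new. It requires no second-order metric perturbation, only $z_{(1)}$ along one curve in the space of Kerr orbits. The idea of gaining an order in the mass ratio from the first law was used for the binding energy in Ref.~\cite{LBB}; see also Ref.~\cite{Fuj} for a Kerr background and Ref.~\cite{NZGS} for the redshifts of nonspinning binaries.

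Appendix~B of Ref.~\cite{LG} lists the expansion of $z_{(1)}(u)$ through 8.5PN order, which fixes the new term to the same order. The coefficient of $q^2$ begins as
\begin{align}
&-\frac u6-\frac{u^2}{6}-\frac{u^3}{2}+\left(\frac{115}{9}-\frac{205}{192}\pi^2\right)u^4\nonumber\\
&\qquad+\left(-\frac{3266}{45}+\frac{9037}{3072}\pi^2+\frac{448}{15}\gamma_\text{E}+\frac{224}{15}\ln(16u)\right)u^5+\calO(u^6)\,,
\end{align}
where $\gamma_\text{E}$ is Euler's constant.

\subsection{Rescaling of the perturbative results}
\label{subsec:sym}

To reach comparable masses, Ref.~\cite{LG} re-expanded the surface gravities in powers of $\eta$. We re-expand the free energy instead, as $\hat F=e_0+\eta e_1+\eta^2e_2+\calO(\eta^3)$. Since $\mu_2=\mu X_2$, $u=yX_2^{2/3}$ and $q=\eta/X_2^2$, Eq.~\eqref{Fq} can be written $\hat F=\sum_k\eta^kX_2^{1-2k+D}f_k(y)$. Using $X_2^p=1-p\eta+\frac12p(p-3)\eta^2+\calO(\eta^3)$, we find $e_0=N$ and
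\begin{subequations}
\begin{align}
e_1&=f_1-(1+D)f_0=(1-2y)N\sqrt{1+y}-\frac{1-8y^3}{N}\,,\\
e_2&=f_2+(1-D)f_1+\frac12(D+1)(D-2)f_0=\frac{N\zeta}{2}+\frac{1-4y^4-8y^5}{N\sqrt{1+y}}-\frac{1-6y^3+16y^6}{N^3}\,,
\end{align}
\end{subequations}
where $N$ and $\zeta$ are now evaluated at $y$. Equation~\eqref{master} then gives
\beq\label{rescaled}
4\mu_a\kappa_a=\frac{1-8y^3}{N}+X_b\,e_1+\eta\bigl[(D-1)e_1+2X_b\,e_2\bigr]+\eta^2(D-3)e_2+\calO(X_b\,\eta^2)\,.
\eeq

The functions $e_1$ and $e_2$ are those called $2b$ and $d$ in Ref.~\cite{LG}. The rescaled formula (5.11) of that paper is Eq.~\eqref{rescaled} without the term $\eta^2(D-3)e_2$. This term needs no additional data, and it brings three improvements.
\begin{itemize}
\item Both surface gravities now derive from one function, so the first law holds exactly. Without this term, the integrability condition $\partial(\mu_1\kappa_1)/\partial\mu_2=\partial(\mu_2\kappa_2)/\partial\mu_1$ fails for unequal masses.
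\item For the larger hole $X_b=\calO(q)$, so the error drops from $\calO(q^2)$ to $\calO(q^3)$.
\item The formula becomes exact at 1PN order for all mass ratios. By Eq.~\eqref{Wns}, the leading omitted term changes from $\frac{5}{24}\eta^2y^2$ to $-\frac{1}{16}\eta^2X_b^2\,y^3$.
\end{itemize}

\section{Comparisons}
\label{sec:compare}

\subsection{Large mass ratios}

The two calculations can be compared through $\calO(q^2)$ in $F$. We expand Eq.~\eqref{Ffinal} using $\mu\,\eta^jy^n=\mu_2\,q^j(1+q)^{1+2n/3-2j}u^n$. The PN result then predicts, up to $\calO(u^8)$,
\begin{subequations}\label{pred}
\begin{align}
f_0-1&=-2u^3-2u^6\,,\\
f_1-\sqrt{1-3u}&=6u^4+9u^5+\frac{49}{4}u^6+\frac{309}{8}u^7\,,\label{pred1}\\
2f_2-z_{(1)}^\text{S}&=-10u^4-22u^5-90u^6-\left(\frac{1082}{9}+\frac{379}{48}\pi^2\right)u^7\,,\label{pred2}
\end{align}
\end{subequations}
where $z_{(1)}^\text{S}(u)$ is the self-force redshift for a Schwarzschild background. The first two lines agree with the expansions of $f_0=\sqrt{1-4u^3}$ and $f_1=\sqrt{1-3u+12u^4-16u^6}$.

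To test the third line, we compare the coefficients of $z_{(1)}$ \cite{KOW16,LG} with those of $z_{(1)}^\text{S}$ \cite{KOW15}. Below order $u^8$ they differ only in the following parts:
\beq
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
&u^4&u^5&u^6&u^7\\\hline
z_{(1)}&\;\frac{52}{3}\;&\;-\frac{958}{15}\;&\;-\frac{2587787}{3150}\;&\;-\frac{39227674}{14175}+\frac{810460367}{1769472}\pi^2\\
z_{(1)}^\text{S}&\frac{76}{3}&-\frac{658}{15}&-\frac{2335787}{3150}&\;-\frac{38099974}{14175}+\frac{828966095}{1769472}\pi^2
\end{array}
\eeq
In particular, their terms in $u^{13/2}$ and $u^{15/2}$ coincide, as Eq.~\eqref{main} requires. We also insert $z_{(1)}=u-u^2-u^3+(\frac{52}{3}-\frac{41}{32}\pi^2)u^4+\calO(u^5)$ into Eq.~\eqref{zeta}. This gives
\begin{subequations}
\begin{align}
z_{(1)}-z_{(1)}^\text{S}&=-8u^4-20u^5-80u^6-\left(\frac{716}{9}+\frac{251}{24}\pi^2\right)u^7+\calO(u^8)\,,\\
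N\zeta-z_{(1)}&=-2u^4-2u^5-10u^6-\left(\frac{122}{3}-\frac{41}{16}\pi^2\right)u^7+\calO(u^8)\,.
\end{align}
\end{subequations}
The sum of these two lines is exactly Eq.~\eqref{pred2}. Perturbation theory thus confirms the coefficients of $\eta^0$, $\eta$ and $\eta^2$ in $\phi_6$ and $\phi_7$. The higher powers of $\eta$ are beyond the reach of first-order self-force theory.

The same comparison supports Eq.~\eqref{defect}. By Eq.~\eqref{pred1}, corotation contributes $49\,q\,u^6$ to the normalized surface gravity of the perturbed Killing horizon of Ref.~\cite{GL}. This is the value given by $c_2Z_2$, whereas $c_2z_2$ would give $41\,q\,u^6$.

Finally, Eqs.~\eqref{omega} and \eqref{sigma2} both yield\footnote{Equation~(5.2) of Ref.~\cite{LG} has $+27/8$ in place of $-5/8$. That is the PN value without the spin-spin term. The closed form (5.1) of that paper is equivalent to our Eq.~\eqref{sigma2} and gives $-5/8$.}
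\beq
\frac{\omega_2}{\Omega}=1-q\left(u+\frac32u^2-\frac58u^3-\frac{57}{16}u^4\right)+\calO(qu^5,q^2)\,.
\eeq

\subsection{Equal masses}

For $X_a=1/2$ and $\eta=1/4$, Eq.~\eqref{main} reduces to
\beq
4\mu_a\kappa_a-z_a^\ns=-\frac32y^3+\frac{33}{16}y^4+\frac{559}{256}y^5-\frac{5435}{2048}y^6+\frac{17}{3}\left(\frac{371375}{196608}-\frac{625}{6144}\pi^2\right)y^7+\calO(y^8)\,.
\eeq
The last coefficient is approximately $5.01$. At the innermost circular orbit found in Ref.~\cite{LG}, $\mu\Omega\simeq0.105$, the two new terms are $-3.2\times10^{-4}$ and $+1.4\times10^{-4}$. The conformally flat data of that paper violate the zeroth law at a level of up to $0.3\%$ for such orbits. A numerical test of the new terms will therefore need initial data that go beyond conformal flatness.

\appendix

\section{Energy and angular momentum}
\label{app:EJ}

The binding energy $E=M-\mu$ and the angular momentum follow from $M=(1-D)F$ and $\Omega J=-DF$. Corotation adds to their nonspinning values the terms
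\beq
E^\text{cor}=\mu\sum_{n=3}^7\left(1-\frac{2n}{3}\right)\phi_n\,y^n+\calO(y^8)\,,\qquad\Omega J^\text{cor}=-\mu\sum_{n=3}^7\frac{2n}{3}\,\phi_n\,y^n+\calO(y^8)\,,
\eeq
with the polynomials \eqref{phi}. The terms $n=3,4$ agree with Refs.~\cite{BBL,LG}. The coefficients of $\mu\eta\,y^5$ are $-21+\frac{224}{3}\eta-\frac{455}{12}\eta^2$ in $E^\text{cor}$ and $-30+\frac{320}{3}\eta-\frac{325}{6}\eta^2$ in $\Omega J^\text{cor}$. They are in the ratio $7:10$, as the first law requires. In Eq.~(A2) of Ref.~\cite{LG}, the $\eta$-dependent parts of these two coefficients appear interchanged.

\section{Intermediate post-Newtonian coefficients}
\label{app:coeffs}

A superscript $[n]$ denotes the coefficient of $y^n$ for body $a$, at $m_a=\mu_a$. Powers of $X_b$ are reduced with $X_b^2=X_b-\eta$. From Eq.~\eqref{Wns}, the coefficients of $z_a^\ns$ are
\begin{subequations}
\begin{align}
z^{[1]}&=-\frac32X_b+\frac\eta2\,,\qquad z^{[2]}=-\left(\frac98+\frac\eta4\right)X_b-\frac38\eta+\frac{5}{24}\eta^2\,,\\
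z^{[3]}&=\left(-\frac{27}{16}+\frac{19}{8}\eta-\frac{\eta^2}{16}\right)X_b-\frac{27}{16}\eta-\frac{19}{16}\eta^2+\frac{\eta^3}{16}\,,\\
z^{[4]}&=\left(-\frac{405}{128}+2K\eta-\frac{93}{64}\eta^2-\frac{7}{864}\eta^3\right)X_b-\frac{675}{128}\eta-\frac K3\eta^2+\frac{217}{192}\eta^3+\frac{91}{10368}\eta^4\,.
\end{align}
\end{subequations}
From Eq.~\eqref{Wso},
\begin{subequations}
\begin{align}
\psi^{[1]}&=\frac32X_b+\frac\eta2\,,\qquad\psi^{[2]}=\left(\frac98-\frac54\eta\right)X_b+\frac{15}{8}\eta-\frac{\eta^2}{24}\,,\\
\psi^{[3]}&=\left(\frac{27}{16}-\frac{39}{4}\eta+\frac{5}{16}\eta^2\right)X_b+\frac{81}{16}\eta-\frac{55}{16}\eta^2-\frac{\eta^3}{48}\,,\\
\psi^{[4]}&=\left(\frac{405}{128}-\frac{1695}{64}\eta+\frac{1109}{64}\eta^2+\frac{25}{864}\eta^3\right)X_b\nonumber\\
&\quad+\frac{1755}{128}\eta-\left(\frac{9509}{384}+\frac{29}{64}\pi^2\right)\eta^2+\frac{631}{192}\eta^3-\frac{35}{10368}\eta^4\,.
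\end{align}
\end{subequations}
The relation $z_a^\ns\bar\sigma_a=1-\psi_a$ gives $\bar\sigma^{[0]}=1$ and $\bar\sigma^{[n]}=-\psi^{[n]}-\sum_{k=0}^{n-1}\bar\sigma^{[k]}z^{[n-k]}$. Hence
\begin{subequations}\label{s}
\begin{align}
\bar\sigma^{[1]}&=-\eta\,,\qquad\bar\sigma^{[2]}=-\frac32\eta+\frac{\eta^2}{3}\,,\qquad\bar\sigma^{[3]}=4\eta X_b-\frac{27}{8}\eta+5\eta^2\,,\\
\bar\sigma^{[4]}&=\left(-\frac{71}{6}+\frac{41}{32}\pi^2-8\eta\right)\eta X_b-\frac{135}{16}\eta+\left(\frac{1741}{72}+\frac{23}{96}\pi^2\right)\eta^2-\frac{23}{3}\eta^3-\frac{\eta^4}{81}\,.
\end{align}
\end{subequations}
Finally, $h_a=(1-\psi_a)\bar\sigma_a$ gives $h^{[0]}=1$ and $h^{[n]}=\bar\sigma^{[n]}-\sum_{k=0}^{n-1}\bar\sigma^{[k]}\psi^{[n-k]}$. Hence
\begin{subequations}\label{h}
\begin{align}
h^{[1]}&=-\frac32X_b-\frac32\eta\,,\qquad h^{[2]}=\left(-\frac98+\frac{11}{4}\eta\right)X_b-\frac{27}{8}\eta+\frac78\eta^2\,,\\
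h^{[3]}&=\left(-\frac{27}{16}+\frac{137}{8}\eta-\frac{33}{16}\eta^2\right)X_b-\frac{135}{16}\eta+\frac{177}{16}\eta^2-\frac{3}{16}\eta^3\,,\\
h^{[4]}&=\left(-\frac{405}{128}+\left[\frac{3281}{192}+\frac{41}{32}\pi^2\right]\eta-\frac{2997}{64}\eta^2+\frac{605}{864}\eta^3\right)X_b\nonumber\\
&\quad-\frac{2835}{128}\eta+\left(\frac{74311}{1152}+\frac{133}{192}\pi^2\right)\eta^2-\frac{1125}{64}\eta^3-\frac{55}{3456}\eta^4\,.
\end{align}
\end{subequations}

\end{document}
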